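\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\defn}[1]{\textbf{\textit{\boldmath{#1}}}}

\title{ASP-Completeness of Hamiltonicity in Grid Graphs, \\ Directly from Exact Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the MIT Hardness Group's theorem that finding a Hamiltonian cycle in a maximum-degree-3 grid graph, directed or undirected, is ASP-complete, even if every vertex has a forced edge. The original proof builds on published reductions to planar directed Hamiltonicity and to Tree-Residue Vertex-Breaking. Ours assumes only that 3SAT is ASP-complete. It transcribes an exact-cover matrix entry by entry using four small tiles, and needs no planar source problem and no graph drawing. Because the tiles fill a rectangle, the same construction proves ASP-completeness for maximum-degree-3 spanning subgraphs of rectangular grid graphs and for directed rectangular grid graphs.
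\end{abstract}

\section{Introduction}

Finding a Hamiltonian cycle is NP-hard \cite{Karp}, and stays so in planar graphs of maximum degree~3, both undirected \cite{GJT} and directed \cite{Plesnik}. For geometric applications the most convenient setting is a \defn{grid graph}, the graph that a finite set of points induces in the square lattice. Hardness for grid graphs is due to Itai, Papadimitriou, and Szwarcfiter \cite{IPS}, and for those of maximum degree~3 to Papadimitriou and Vazirani \cite{PV}.

Questions about counting or uniqueness call for reductions that preserve solutions. An NP search problem is \defn{ASP-complete} \cite{YS} if every NP search problem reduces to it in polynomial time with a polynomial-time bijection between the two solution sets. Counting its solutions is then \#P-complete, and for each fixed $k$ it is NP-complete to decide whether $k$ given solutions can be joined by another. The MIT Hardness Group \cite{MIT} proved that Hamiltonicity in maximum-degree-3 grid graphs has this property, and their results have since served as the starting point of other reductions \cite{Apinyanon,AMR}.

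Their proof is the last link of a long chain. Bosboom et al.\ \cite{Bosboom} reduce positive 1-in-3SAT to planar directed Hamiltonicity, using Plesn\'ik's exclusive-or and crossover gadgets \cite{Plesnik}. Demaine and Rudoy \cite{DR} normalize the resulting graphs and reduce to planar \defn{Tree-Residue Vertex-Breaking (TRVB)}, in which one splits vertices into leaves so as to obtain a tree. Then \cite{MIT} adjusts the TRVB degrees, draws the instance in the grid, and substitutes gadgets. A second route sketched in \cite{MIT} adapts \cite{PV}, and also depends on planar directed Hamiltonicity. How much of this chain is needed?

\subsection{Our Results}

We replace everything before the final substitution of gadgets by one explicit pattern of cells, which we call a \defn{wall}. The only hardness result we import is that \emph{finding a satisfying assignment of a 3CNF formula is ASP-complete} \cite{Valiant,YS}.

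The idea is that $m+1$ vertical posts are joined into a tree precisely when each of the $m$ gaps between them contains exactly one bridge. This is an exact-cover constraint. Each set of the exact-cover instance becomes a horizontal band of switches, which must be alternately on and off. A band therefore carries one bit past all the posts, and that bit decides which bridges it builds. The Hamiltonian cycle is the outline of the tree.

The main theorem is proved as Theorem~\ref{thm:main}. With little extra work we also obtain the other three hardness entries of Table~\ref{tbl:summary}, all first proved in \cite{MIT}. We do not revisit that paper's TRVB variants, its puzzle applications, or the ``forced side edge'' refinement for spanning subgraphs that some of those applications use.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Undirected} & \textbf{Directed} \\ \hline
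Max-degree-3 spanning subgraph of a rectangle & ASP-complete [\S\ref{sec:spanning}] & ASP-complete [\S\ref{sec:spanning}] \\ \hline
Max-degree-3 grid graph & ASP-complete [\S\ref{sec:induced}] & ASP-complete [\S\ref{sec:induced}] \\ \hline
Rectangular grid graph & P \cite{IPS} & ASP-complete [\S\ref{sec:rectangular}] \\ \hline
\end{tabular}
\caption{Finding a Hamiltonian cycle. All five hardness results come from the same wall.}
\label{tbl:summary}
\end{table}

Several ingredients are borrowed. Treating a Hamiltonian cycle as the outline of a tree with two-state pieces is the method of \cite{DR}, and our three colors follow \cite{MIT}. In their language, our switches are breakable vertices of degrees 2 and~4. The gadgets in Section~\ref{sec:induced} are modeled on the vertex gadgets of those papers, and we claim no novelty for them. Laying out an exact-cover matrix in the plane goes back to work on the Euclidean traveling salesman problem \cite{Papadimitriou}, and passing a bit along an alternating chain recalls the exclusive-or lines of \cite{GJT,Plesnik}. What is new, to our knowledge, is the wall and the orientation rule of Section~\ref{sec:rectangular}.

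\section{Connection Between Paintings and Cycles}

We describe our graphs by coloring the unit cells of the lattice.

\begin{definition}
A \defn{picture} is a rectangle of cells colored white, yellow, and blue, listed here from lightest to darkest. Cells beyond the rectangle count as white. A \defn{switch} is a connected component of yellow cells.

The graph $G$ of a picture has a vertex at every lattice point of the rectangle, and an edge along every unit segment that separates two different colors. Directing each edge so that the darker cell is on its right gives $\vec G$. The picture is \defn{proper} if the following hold.
\begin{enumerate}[(P1)]
\item Each switch is either a single cell (\defn{short}) or a column of three cells (\defn{tall}), and the edges around it face white and blue cells alternately.
\item Each vertex on no switch has degree 2. Each vertex on a switch has degree 3, and its third edge leads to a vertex on no switch.
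\end{enumerate}
\end{definition}

\begin{definition}
A \defn{painting} recolors each switch entirely blue (\defn{on}) or entirely white (\defn{off}). It is a \defn{tree painting} if the blue cells, with two cells adjacent when they share a side, then form a tree.
\end{definition}

\begin{lemma}\label{lem:outline}
For a proper picture, taking the boundary of the blue region is a bijection from tree paintings to Hamiltonian cycles of $G$. Each of these cycles, traversed clockwise, is a directed cycle of $\vec G$.
\end{lemma}

\begin{proof}
Consider the 2-factors of $G$, that is, its spanning 2-regular subgraphs. By (P2), an edge that borders no switch has an endpoint of degree 2, so it lies in every 2-factor. The rest of a 2-factor is a perfect matching of the boundary cycle of each switch. By (P1) there are two such matchings: the edges facing white, and the edges facing blue. These are exactly the edges that still separate two colors after the switch is turned on or off, respectively. So the 2-factors are the boundaries of the blue regions of paintings, one for each painting.

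Fix a painting, and let $T$ be the plane graph joining the centers of adjacent blue cells. The boundary has degree 2 at every vertex, so no four blue cells surround a point, and no four cells around a point form a checkerboard. Hence the blue region is a thickening of $T$, and has one boundary curve for each face of each component of $T$. There is a single curve exactly when $T$ is connected and has one face, that is, when $T$ is a tree. Traversing this curve clockwise keeps blue on the right and white on the left, which agrees with $\vec G$.
\end{proof}

\section{ASP-Completeness of Tree Painting}

The switches in a band will alternate, so we start from a form of exact cover that alternates too.

\begin{definition}
An instance of \defn{Alternating Cover} is an $n\times m$ matrix of 0s and 1s. Given $x\in\{0,1\}^n$, the $k$th 1 from the left in row $i$ is \defn{selected} if $k\equiv x_i \pmod 2$. The goal is to find $x$ such that each column contains exactly one selected 1.
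\end{definition}

\begin{lemma}\label{lem:cover}
Alternating Cover is ASP-complete.
\end{lemma}

\begin{proof}
First we recall a standard reduction from 3SAT to exact cover. Create an element for each clause $C$, and an element $(C,y)$ for each variable $y$ of $C$. For each variable $y$, create the set of all elements $(C,y)$; choosing this set means that $y$ is false. For each clause $C$ and each assignment $\alpha$ to its variables that satisfies it, create the set $\{C\}\cup\{(C,y):\alpha(y)=\text{true}\}$. Covering $C$ once means choosing one $\alpha$ for $C$. Covering $(C,y)$ once then means that $\alpha$ gives $y$ its chosen value. So exact covers correspond bijectively to satisfying assignments.

Now take the incidence matrix, with a row for each set and a column for each element. For each entry $(i,j)$ equal to 1, insert a new column after column $j$ and before the next original column. Give it a 1 in row $i$ and a 1 in a new row, with all other new entries 0. In an original row $i$, the 1s now alternate between original and new columns. Thus $x_i=1$ selects its original 1s, and $x_i=0$ selects its new ones. The original columns therefore say that $\{i:x_i=1\}$ is an exact cover. Each new column says only that the bit of its new row equals the corresponding $x_i$. So each exact cover extends to exactly one solution.
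\end{proof}

\begin{definition}
Refer to Figure~\ref{fig:wall}. The \defn{band} of a matrix row $(a_1,\dots,a_m)$ is the sequence of tiles
\[
E\;P\;D_{a_1}\;P\;D_{a_2}\;P\;\cdots\;D_{a_m}\;P\;E .
\]
All bands of a matrix have the same line 6. The \defn{wall} of the matrix is the picture obtained by stacking its bands and placing one more copy of line 6 on top.
\end{definition}

\begin{figure}[ht]
\centering
\begin{minipage}{0.8\linewidth}
\begin{verbatim}
(a)  line    E         P          D0       D1
      1      .    .....#.....    .....    .....
      2      #    ###o###o###    o###o    o####
      3      o    ...o...o...    o...o    o....
      4      #    ###o###o###    o###o    o####
      5      .    .#.......#.    .....    .....
      6      #    ###########    ###.#    ###.#

(b)          ###############.###############.#############
      1      ......#...............#...............#......
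      2      ####o###o###o###o###o###o###o#######o###o####
      3      o...o...o...o...o...o...o...o.......o...o...o
      4      ####o###o###o###o###o###o###o#######o###o####
      5      ..#.......#.......#.......#.......#.......#..
      6      ###############.###############.#############

(c)          ...
             #o#       .##       ##.
             .o.       .o.       .o.
             #o#       .##       ##.
             ...
\end{verbatim}
\end{minipage}
\caption{Each character is a cell: \texttt{\#} is blue, \texttt{o} is yellow, and a dot is white. (a)~The four tiles. (b)~The wall of the one-row matrix $(0\;\;1)$. (c)~The possible surroundings of a switch.}
\label{fig:wall}
\end{figure}

Every wall is proper. Indeed, number its rows and columns of cells from 0. A cell with two even coordinates is never white, and a cell with two odd coordinates is always white. So each vertex has two diagonally opposite cells of different colors, and if it touches no yellow cell then its degree is 2. Switches are at distance at least 3 from each other, and the remaining conditions can be read from Figure~\ref{fig:wall}(c).

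\begin{theorem}\label{thm:painting}
Finding a tree painting of a wall is ASP-complete.
\end{theorem}

\begin{proof}
We show that the tree paintings of a wall correspond to the Alternating Cover solutions of its matrix.

Each copy of line 6 consists of $m+1$ blue runs, which we call \defn{shelves} and number $0,\dots,m$. The blue cells of lines 1 and 5 are \defn{links}. Between two consecutive switches of a band lies a \defn{section}, made of one blue run in line 2 and one in line 4. Each link joins a section to a shelf, and each section has at most one link.

If the switches at both ends of a section are on, they close a cycle with its two runs. If both are off, a run with no link is isolated. So in a tree painting the switches of each band are alternately on and off. The paintings with this property correspond to vectors $x\in\{0,1\}^n$, where $x_i=1$ means that the first switch of band $i$ is off.

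Fix such a painting. Each section is attached to exactly one switch that is on. Such a switch forms a tree with its one or two adjacent sections, and this tree meets the other blue cells only through links. There are three cases.
\begin{itemize}
\item For a switch of $E$ or $D_0$, the tree has one link. It hangs from a shelf and can be ignored.
\item For a switch of $P$, the tree has one link up and one link down, so it joins two consecutive shelves with the same number. Exactly one switch of each $P$ is on. Hence, whatever $x$ is, the $n+1$ shelves numbered $j$ are joined in a path, which we call \defn{post} $j$.
\item For the switch of a tile $D_1$ representing entry $(i,j)$, the tree has two links down. It is a \defn{bridge} between posts $j-1$ and $j$.
\end{itemize}
The blue cells therefore form a tree if and only if, for each $j=1,\dots,m$, exactly one bridge joins posts $j-1$ and $j$.

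It remains to see which bridges are present. The tiles $P$ and $D_0$ have two switches each, while $E$ and $D_1$ have one. So the number of switches preceding the $k$th $D_1$ of band $i$ has the parity of $k$, and the switch of that tile is on exactly when $k\equiv x_i\pmod 2$. The bridges are thus the selected 1s, and Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\section{Hamiltonian Cycles in Grid Graphs}

\begin{definition}
A \defn{directed grid graph} is a grid graph with one direction assigned to each edge. A grid graph is \defn{rectangular} if its vertices are all the lattice points of a rectangle. An undirected edge is \defn{forced} if it has an endpoint of degree 2. A directed edge is \defn{forced} if it is the only edge leaving its tail or the only edge entering its head.
\end{definition}

From now on, $G$ and $\vec G$ are the graphs of a wall. All the problems below are NP search problems, and all our constructions and bijections take polynomial time.

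\subsection{Max-Degree-3 Spanning Subgraphs of Rectangles}
\label{sec:spanning}

\begin{theorem}\label{thm:spanning}
Finding a Hamiltonian cycle in a maximum-degree-3 spanning subgraph of a rectangular grid graph is ASP-complete, both for undirected and for directed graphs. In the directed case we may promise that every Hamiltonian cycle of the underlying undirected graph follows the edge directions.
\end{theorem}

\begin{proof}
The graphs $G$ and $\vec G$ already have this form. Apply Lemma~\ref{lem:outline} and Theorem~\ref{thm:painting}.
\end{proof}

\subsection{Max-Degree-3 Grid Graphs}
\label{sec:induced}

\begin{theorem}\label{thm:main}
Finding a Hamiltonian cycle in a maximum-degree-3 grid graph is ASP-complete, both for undirected and for directed grid graphs, even if every vertex is incident to a forced edge.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{minipage}{0.92\linewidth}
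\small
\begin{verbatim}
   (a) tall switch           (b) undirected             (c) directed

* * * 1 * * * 8 * * *     * * * * . * * * * * *     * * * * . * * * * * *
. . . * . . . * . . .     . . . * . * . . . . .     . . . * . * . . . . .
. . . * . . . * . . .     . . . * . * . . . . .     . . . * . * . . . . .
. . . * . . . * . . .     . . . * . * . . . . .     . . . * . * . . . . .
* * * 2 . . . 7 * * *     * * . 1 + 8 + 7 * * *     * * . * . u v * * * *
. . . * . . . * . . .     . * . + * . * + . . .     . * . v 1 8 7 . . . .
. . . * . . . * . . .     . * * 2 . . . 6 * * .     . * * u 2 . 6 u * * .
. . . * . . . * . . .     . . . + * . * + . * .     . . . . 3 4 5 v . * .
* * * 3 . . . 6 * * *     * * * 3 + 4 + 5 . * *     * * * * v u . * . * *
. . . * . . . * . . .     . . . . . * . * . . .     . . . . . * . * . . .
. . . * . . . * . . .     . . . . . * . * . . .     . . . . . * . * . . .
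. . . * . . . * . . .     . . . . . * . * . . .     . . . . . * . * . . .
* * * 4 * * * 5 * * *     * * * * * * . * * * *     * * * * * * . * * * *

   (d) short switch          (e) both cases

      1 * * * 4                 * * * . *
      * . . . *                 . . 1 4 *
      * . . . *                 * * 2 3 .
      * . . . *                 * . . * .
      2 * * * 3                 * . . * *
\end{verbatim}
\end{minipage}
\caption{Replacing the switches after scaling by 4. Here each character is a lattice point, and every character other than a dot is a vertex. In the full graph, stars have degree 2 and all other vertices have degree 3.}
\label{fig:gadgets}
\end{figure}

\begin{proof}
Scale $G$ by 4, turning each edge into a path of four unit edges. The result is an induced subgraph of the lattice. Subdividing an edge that borders no switch is harmless, because every Hamiltonian cycle uses that edge. So only the switches need repair; refer to Figure~\ref{fig:gadgets}.

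Around each tall switch we see window~(a), which is adjacent to the rest of the graph only at the ends of its eight horizontal arms. Around each short switch we see window~(d), which is adjacent to the rest only at its four corners. These windows are disjoint. Each replacement below keeps the points of contact and joins each of them by a path to the same numbered vertex as before.

Replace every (d) by (e). This restores the 4-cycle $1234$ of $G$.

\emph{Undirected case.} Replace every (a) by (b). The digits and plus signs form a 16-cycle, and each of its vertices has one further edge, which is forced. At a digit this edge leads outward. At a plus sign it begins a two-edge path to another plus sign. A 2-factor must therefore use alternate edges of the 16-cycle. One of the two choices joins the digits in the pairs $12,34,56,78$, and the other in the pairs $23,45,67,81$. Neither creates a cycle inside the gadget. These are the two states of the original 8-cycle in $G$, so the Hamiltonian cycles of the new graph correspond bijectively to those of $G$. Every vertex has degree 2, or has degree 3 and a neighbor of degree 2.

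\emph{Directed case.} Replace every (a) by (c). Apart from the four edges $uv$ in each copy of (c), the new graph is just $G$ with the edges that border no switch subdivided. Direct it like $\vec G$, and direct each extra edge from $u$ to $v$. Since blue lies on the right, the paths at $1,3,5,7$ run toward the switch. Each $v$ lies on one of these paths, immediately after a vertex of degree 2. So a forced edge already enters $v$, and no Hamiltonian cycle uses $u\to v$. The directed Hamiltonian cycles thus correspond bijectively to those of $\vec G$. Every vertex has degree at most 3 and has edges in both directions, so it has a unique incoming or a unique outgoing edge, which is forced.

In both cases the result follows from Theorem~\ref{thm:spanning} and its proof.
\end{proof}

\subsection{Rectangular Grid Graphs}
\label{sec:rectangular}

Finally we add the missing edges of the rectangle to $\vec G$, directed so that none can be used. As in \cite{MIT}, we exploit the fact that a directed cycle in the plane keeps its interior on one side.

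\begin{theorem}
Finding a Hamiltonian cycle in a directed rectangular grid graph is ASP-complete.
\end{theorem}

\begin{proof}
Direct every missing edge north or west, with one exception in each tall switch: the edge between its top and middle cells points east. Call the endpoints of these exceptional edges \defn{special}. It suffices to show that a directed Hamiltonian cycle $C$ uses no added edge.

For adjacent cells, write $c<d$ if $d$ is darker than $c$, or if they have the same color and $d$ lies north or east of $c$. As the one exception, the top cell of a tall switch is less than its middle cell. Every edge now has the greater cell on its right. The two edges at the top-left corner show that $C$ runs clockwise, so its interior is on its right. We obtain two rules.
\begin{enumerate}[(i)]
\item If $c<d$ and $c$ is inside $C$, then $d$ is inside $C$.
\item The four cells at a vertex are not all on the same side of $C$, and do not alternate between sides.
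\end{enumerate}

Let $c$ be a blue cell whose southwest corner is not special. Its two neighbors at that corner are less than $c$. The fourth cell there is less than at least one of these neighbors: otherwise it would be strictly darker than both, and the corner would have degree 4 in $G$. If $c$ were outside, (i) would put all four cells outside, contradicting (ii). So $c$ is inside. Symmetrically, a white cell whose northeast corner is not special is outside.

This settles all blue and white cells except two at each tall switch. Name the cells around the switch
\[
\begin{matrix}
 & q & r\\
a & t & b\\
w & y & z\\
 & s & b'
\end{matrix}
\]
where $t,y,s$ are yellow, $a,b,b'$ are blue, and $q,r,w,z$ are white. The unsettled cells are $b$ and $w$. Since $q<t<b$ and $r<b$, rules (i) and (ii) put $b$ inside. Next, $t<y$ and $s<y$, so if $y$ is outside then so are $t$ and $s$. If $y$ is inside then so are $t$ and $s$, since otherwise $t,b,z,y$ or $s,b',z,y$ would alternate. Finally, if $w$ were inside, then $w<y$ would put $w,y,t,a$ all inside, contradicting (ii).

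Thus all blue cells are inside, all white cells are outside, and each switch lies on one side. So $C$ uses only edges of $\vec G$, and Lemma~\ref{lem:outline} and Theorem~\ref{thm:painting} apply.
\end{proof}

\begin{thebibliography}{BCC$^+$20}

\bibitem[AMR26]{AMR}
R. Ascone, P. Montealegre, and M. R\'ios-Wilson.
Is probability harder than possibility? Complexity dichotomies in bootstrap percolation.
arXiv:2612.02322, 2026.

\bibitem[Api26]{Apinyanon}
P. Apinyanon.
Ice Walk is ASP-complete.
arXiv:2607.22224, 2026.

\bibitem[BCC$^+$20]{Bosboom}
J. Bosboom, C. Chen, L. Chung, et al.
Edge matching with inequalities, triangles, unknown shape, and two players.
\emph{Journal of Information Processing} 28, 2020. arXiv:2002.03887.

\bibitem[DR18]{DR}
E. D. Demaine and M. Rudoy.
Tree-Residue Vertex-Breaking: a new tool for proving hardness.
In \emph{SWAT}, 2018. arXiv:1706.07900.

\bibitem[GJT76]{GJT}
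M. R. Garey, D. S. Johnson, and R. E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM Journal on Computing} 5(4):704--714, 1976.

\bibitem[IPS82]{IPS}
A. Itai, C. H. Papadimitriou, and J. L. Szwarcfiter.
Hamilton paths in grid graphs.
\emph{SIAM Journal on Computing} 11(4):676--686, 1982.

\bibitem[Kar72]{Karp}
R. M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, 85--103, 1972.

\bibitem[MIT24]{MIT}
MIT Hardness Group, J. Brunner, L. Chung, E. D. Demaine, J. Diomidova, D. Hendrickson, and A. Tockman.
ASP-completeness of Hamiltonicity in grid graphs, with applications to loop puzzles.
arXiv:2405.08377, 2024. Conference version in \emph{FUN} 2024.

\bibitem[Pap77]{Papadimitriou}
C. H. Papadimitriou.
The Euclidean travelling salesman problem is NP-complete.
\emph{Theoretical Computer Science} 4(3):237--244, 1977.

\bibitem[Ple79]{Plesnik}
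J. Plesn\'ik.
The NP-completeness of the Hamiltonian cycle problem in planar digraphs with degree bound two.
\emph{Information Processing Letters} 8(4):199--201, 1979.

\bibitem[PV84]{PV}
C. H. Papadimitriou and U. V. Vazirani.
On two geometric problems related to the travelling salesman problem.
\emph{Journal of Algorithms} 5(2):231--246, 1984.

\bibitem[Val79]{Valiant}
L. G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science} 8(2):189--201, 1979.

\bibitem[YS03]{YS}
T. Yato and T. Seta.
Complexity and completeness of finding another solution and its application to puzzles.
\emph{IEICE Transactions on Fundamentals} E86-A(5):1052--1060, 2003.

\end{thebibliography}

\end{document}
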